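\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title{On ordered Ramsey numbers of sparse graphs versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ordered graph is a graph whose vertices are linearly ordered. The \emph{ordered Ramsey number} $r_<(H,F)$ is the least $N$ for which every red/blue coloring of the complete graph on $\{1,\dots,N\}$ has a red order-preserving copy of $H$ or a blue copy of $F$. Brada\v{c}, Morawski, Sudakov, and Wigderson bounded this number by $2^{O(\sqrt m(\log\log m)^{3/2})}$ when both graphs have $m$ edges and no isolated vertices, and conjectured that the doubly logarithmic factor can be removed. We remove it when one of the two graphs is a clique or, more generally, is not ordered. The case of two arbitrary ordered graphs remains open. For all $3\le t\le\sqrt m$, we determine the largest value of $\log r_<(H,K_t)$ over ordered graphs with $m$ edges up to an absolute constant factor. For fixed $t$ and large $m$, we improve the upper bound from order $m^{t-1}$ to $m^{t/2+O(\sqrt t)}$, and the coefficient $1/2$ is best possible.
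\end{abstract}

\section{Introduction}

For graphs $H$ and $F$, the \emph{Ramsey number} $r(H,F)$ is the least $N$ such that every red/blue coloring of the edges of $K_N$ has a red copy of $H$ or a blue copy of $F$. Answering a question of Erd\H{o}s, Sudakov \cite{Sud11} proved that $r(H,H)\le 2^{O(\sqrt m)}$ for every graph $H$ with $m$ edges and no isolated vertices. Complete graphs show that this is tight up to the constant in the exponent. A new proof, valid for any number of colors, was recently found by Dragani\'c and Sudakov \cite{DS}.

We study the corresponding problem for \emph{ordered graphs}, that is, graphs with a linear ordering of their vertices. We give $K_N$ the vertex set $\{1,\dots,N\}$ with its usual ordering, and require a copy of an ordered graph to respect the ordering. The \emph{ordered Ramsey number} $r_<(H,F)$ is then defined in the same way as $r(H,F)$. We also use this notation when $H$ is ordered and $F$ is not, in which case the vertices of the blue copy of $F$ may appear in any order. If $F$ is complete, the two meanings agree.

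The systematic study of these numbers was begun by Balko, Cibulka, Kr\'al, and Kyn\v{c}l \cite{BCKK} and by Conlon, Fox, Lee, and Sudakov \cite{CFLS}. They showed that an ordering can have a large effect, as even ordered matchings can have superpolynomial Ramsey numbers. Nevertheless, Brada\v{c}, Morawski, Sudakov, and Wigderson \cite{BMSW} proved that Sudakov's theorem nearly survives.\footnote{All logarithms are natural, and all implied constants are absolute.}

\begin{theorem}[\cite{BMSW}]\label{thm:bmsw}
If $H$ and $F$ are ordered graphs with no isolated vertices and with $m_1,m_2\ge2$ edges, respectively, then
\[
\log r_<(H,F)=O\big((m_1m_2)^{1/4}(\log\log(m_1+m_2))^{3/2}\big).
\]
\end{theorem}

They conjectured that $r_<(H,H)\le 2^{O(\sqrt m)}$ for every ordered graph $H$ with $m$ edges and no isolated vertices. We do not prove this conjecture in full. We show that the extra factor in Theorem~\ref{thm:bmsw} disappears as soon as one of the two graphs is unordered. To our knowledge, this was not known even when $F$ is a clique on $\sqrt{m_1}$ vertices.

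\begin{theorem}\label{thm:mixed}
Let $H$ be an ordered graph with $m_1\ge1$ edges and $F$ an unordered graph with $m_2\ge1$ edges, neither having isolated vertices. Then
\[
r_<(H,F)\le 2^{O((m_1m_2)^{1/4})}.
\]
\end{theorem}

When $m_1=m_2$, this is tight up to the constant in the exponent, and it strengthens Sudakov's theorem by allowing us to prescribe the ordering of the red graph.

The main case of Theorem~\ref{thm:mixed} is that of a clique, and here we prove much more precise bounds. Without an ordering, the problem of bounding $r(H,K_t)$ in terms of the number $m$ of edges of $H$ goes back to Erd\H{o}s and Harary. For fixed $t$, Sudakov \cite{Sud07} proved an upper bound of order $m^{(t-1)/2}$, and Brada\v{c} \cite{Bra} recently showed that complete graphs attain $m^{(t-1)/2-o(1)}$. With an ordering, this upper bound is false for $t=3$, since there are ordered matchings $M$ with $m$ edges and $r_<(M,K_3)\ge m^{4/3-o(1)}$ \cite{CFLS}. The general upper bound comes from viewing $H$ as a subgraph of $K_{2m}$ and using the theorem of Erd\H{o}s and Szekeres \cite{ES}, which gives $r_<(H,K_t)\le\binom{2m+t-2}{t-1}$. We show that $2m$ can essentially be replaced by $\sqrt m$.

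\begin{theorem}\label{thm:edges}
Let $2\le t\le\sqrt m$ and $\lambda=\log(2\sqrt m/t)$. If $H$ is an ordered graph with at most $m$ edges and no isolated vertices, then
\[
\log r_<(H,K_t)\le t\lambda+O\big(\lambda\sqrt t+t\sqrt\lambda\big).
\]
\end{theorem}

A standard random coloring shows that $r(K_s,K_t)\ge(2s/t)^{\Omega(t)}$ for $3\le t\le s$. Taking $s=\floor{\sqrt m}$, we obtain the following corollary.

\begin{corollary}\label{cor:theta}
For $3\le t\le\sqrt m$, the maximum of $r_<(H,K_t)$ over all ordered graphs $H$ with at most $m$ edges and no isolated vertices is $(2\sqrt m/t)^{\Theta(t)}$.
\end{corollary}

If $m\ge e^t$, then $\lambda\le\frac12\log m$ and $t\sqrt\lambda\le\sqrt t\log m$, so Theorem~\ref{thm:edges} also gives the following.

\begin{corollary}\label{cor:fixed}
If $t\ge3$, $m\ge e^t$, and $H$ is an ordered graph with at most $m$ edges and no isolated vertices, then
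\[
r_<(H,K_t)\le m^{t/2+O(\sqrt t)}.
\]
\end{corollary}

By the result of Brada\v{c}, the coefficient $1/2$ cannot be improved. Thus, as $t$ grows, complete graphs asymptotically maximize the exponent among all ordered graphs with a given number of edges.

All of these results come from a bound in terms of degeneracy. A graph is \emph{$d$-degenerate} if its vertices can be listed so that each has at most $d$ neighbors earlier in the list. For an ordered graph, this list need not be related to the given ordering. Conlon, Fox, Lee, and Sudakov \cite{CFLS} showed that a $d$-degenerate ordered graph $H$ on $n$ vertices satisfies $r_<(H,K_t)\le (t^dn)^{O(\log t)}$. (See Gishboliner and Li \cite{GL} for the regime where $H$ is fixed and $t$ grows.) We obtain the optimal dependence on $d$ when $t\le d$.

\begin{theorem}\label{thm:deg}
Let $d\ge1$ and $n,t\ge2$, and let $H$ be a $d$-degenerate ordered graph on $n$ vertices. Then
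\[
r_<(H,K_t)\le
\begin{cases}
(2d/t)^{O(t)}\,n^{O(\log t)} & \text{if } t\le d,\\[2pt]
2^{O(d\log^2(2t/d))}\,n^{O(\log t)} & \text{if } t>d.
\end{cases}
\]
\end{theorem}

The first case is the new one, and $H=K_{d+1}$ shows that its first factor cannot be improved for $t\ge 3$. The second case is close to the bound $r_<(H,H)\le 2^{O(d\log^2(2n/d))}$ from \cite{CFLS}. We include it because it comes from the same computation and is needed for Theorem~\ref{thm:mixed}.

\vspace{1em}
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains notation and two standard lemmas, and Section~\ref{sec:outline} gives an outline of the argument. Theorems~\ref{thm:deg}, \ref{thm:edges}, and \ref{thm:mixed} are proved in Sections~\ref{sec:deg}, \ref{sec:edges}, and \ref{sec:mixed}, respectively. We end with some open problems in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

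\subsection{Notation}

A \emph{coloring} always means a red/blue coloring of the edges of an ordered complete graph. Every vertex subset inherits an ordering and a coloring. In particular, in a coloring with no red copy of $H$, every set of at least $r_<(H,K_t)$ vertices contains a blue $K_t$. Once $H$ is fixed, we write
\[
R(t)=r_<(H,K_t)\qquad\text{and}\qquad f(t)=\log(2R(t)).
\]
Both functions are nondecreasing, and $f(1)=\log2$.

A graph with at most $m$ edges is $\ceil{\sqrt{2m}}$-degenerate, as a subgraph of minimum degree greater than $\sqrt{2m}$ would have more than $m$ edges. If it has no isolated vertices, then it has at most $2m$ vertices.

\subsection{Greedy embedding}

The first lemma is a version of the greedy embedding argument of Erd\H{o}s and Hajnal \cite{EH} and Graham, R\"odl, and Ruci\'nski \cite{GRR}, which was adapted to ordered graphs in \cite{CFLS}. It is usually applied with $p$ close to $1$. We will mostly take $p$ to be small.

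\begin{lemma}\label{lem:greedy}
Let $H$ be a $d$-degenerate ordered graph on $n$ vertices, let $p\in(0,1)$, and let $M$ be a positive integer. Put $L=\ceil{nM(1-p)^{-d}}$. Every coloring of $K_{nL}$ with no red copy of $H$ has disjoint vertex subsets $A$ and $B$ with $|A|=M\le|B|$ such that each vertex of $A$ has at least $p|B|$ blue neighbors in $B$.
\end{lemma}

\begin{proof}
Split the vertex set into $n$ intervals $I_v$ of size $L$, indexed by the vertices $v$ of $H$ and arranged according to the ordering of $H$. Suppose there are no such sets $A$ and $B$. We map each $v$ into $I_v$, handling the vertices in an order that witnesses $d$-degeneracy.

For a vertex $v$ that is not yet embedded, let $C_v$ be the set of vertices of $I_v$ joined in red to the images of all embedded neighbors of $v$. We maintain the inequality $|C_v|\ge(1-p)^jL$, where $j$ is the number of these neighbors. It holds at the start. Since $j\le d$, it implies $|C_v|\ge nM$.

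Let $u$ be the next vertex to be embedded. For each unembedded neighbor $v$ of $u$, let $A_v$ consist of the vertices of $C_u$ having at least $p|C_v|$ blue neighbors in $C_v$. Then $|A_v|<M$, as otherwise $M$ vertices of $A_v$ and the set $C_v$ could serve as $A$ and $B$. The sets $A_v$ therefore cover fewer than $nM$ vertices, and we map $u$ to a vertex of $C_u$ outside all of them. Each affected set $C_v$ keeps more than a $1-p$ fraction of its vertices, so the inequality is maintained.

At the end we have a red order-preserving copy of $H$, a contradiction.
\end{proof}

\subsection{Dependent random choice}

The second lemma is the basic form of dependent random choice (see the survey \cite{FS}).

\begin{lemma}\label{lem:drc}
Let $A$ and $B$ be disjoint nonempty vertex subsets in a coloring, with $|A|=M$, such that each vertex of $A$ has at least $p|B|$ blue neighbors in $B$. For all positive integers $a$ and $h$, there is a set $U\subset A$ with $|U|\ge p^hM-1$ such that every $a$ vertices of $U$ have at least $M^{-a/h}|B|$ common blue neighbors in $B$.
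\end{lemma}

\begin{proof}
Sample $h$ vertices of $B$ uniformly and independently, and let $U_0$ be their common blue neighborhood in $A$. The expected size of $U_0$ is at least $p^hM$. Call an $a$-element subset of $A$ \emph{bad} if it has fewer than $M^{-a/h}|B|$ common blue neighbors in $B$. A given bad set lies in $U_0$ with probability at most $M^{-a}$, so the expected number of bad sets in $U_0$ is at most $1$. Hence, for some outcome, $|U_0|$ minus the number of bad sets in $U_0$ is at least $p^hM-1$. Removing a vertex from each of these bad sets gives $U$.
\end{proof}

\section{Proof outline of Theorems~\ref{thm:edges} and \ref{thm:deg}}\label{sec:outline}

Consider a coloring with no red copy of $H$. The usual approach applies Lemma~\ref{lem:greedy} repeatedly, with $p$ close to $1$, until it reaches a set that is almost entirely blue. Each application shrinks the vertex set by a factor of about $(1-p)^{-d}$, and making $1-p$ small is one source of the logarithmic losses in earlier bounds.

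We never look for such a set. Instead, we use a single pair $(A,B)$ of modest blue density $p$ to join two cliques. Lemma~\ref{lem:drc} gives a subset of $A$ in which every $a$ vertices have many common blue neighbors in $B$. This subset has no red $H$, so it contains a blue $K_a$. For the same reason, the common blue neighborhood of that clique contains a blue $K_b$, and together they form a blue $K_{a+b}$. Cliques have been joined by dependent random choice before, for instance by Gir\~ao, Janzer, and Janzer \cite{GJJ} in their work on powers of paths. A related induction that doubles the order of the blue graph appears in Nenadov's work \cite{Nen} on induced Ramsey numbers.

To join two cliques of order $s$, we take $p=s/(s+d)$. Finding the pair then costs a factor of at most $e^s$, apart from a polynomial in $n$. This does not depend on $d$. The join increases $\sqrt{f}$ by $O(\sqrt{s\log(1+d/s)})$. For $s\le d$, both costs decay geometrically as $s$ is halved, so their sums are dominated by the last step. This gives Theorem~\ref{thm:deg}.

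Joining cliques of equal order loses a constant factor in the exponent. To prove Theorem~\ref{thm:edges}, we instead add a small clique to a large one. If $a$ is much smaller than $b$, the common neighborhood of the $K_a$ has density close to $p^a$ on a logarithmic scale, as it would in a random coloring. We use Theorem~\ref{thm:deg} to find the small clique, and choose $a$ to balance the error in each step against the number of steps.

\section{Degenerate graphs}\label{sec:deg}

Throughout this section, $H$ is a $d$-degenerate ordered graph on $n\ge2$ vertices.

\subsection{Joining two cliques}

The following recursion is used in the proofs of both Theorem~\ref{thm:edges} and Theorem~\ref{thm:deg}.

\begin{lemma}\label{lem:join}
Let $a$ and $b$ be positive integers, let $p\in(0,1)$, and put $\ell=\log(1/p)$. If $\mu>f(b)$ satisfies
\begin{equation}\label{eq:cond}
(\mu-f(a)-\ell)(\mu-f(b))\ge a\ell\mu,
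\end{equation}
then
\[
f(a+b)\le\mu+d\log\frac1{1-p}+\log(8n^2).
\]
\end{lemma}

\begin{proof}
Let $M=\ceil{e^\mu}$ and $h=\ceil{a\mu/(\mu-f(b))}$. By the choice of $h$ and by \eqref{eq:cond},
\begin{equation}\label{eq:h}
1-\frac ah\ge\frac{f(b)}{\mu}
\qquad\text{and}\qquad
h\ell\le\frac{a\ell\mu}{\mu-f(b)}+\ell\le\mu-f(a).
\end{equation}
Let $L=\ceil{nM(1-p)^{-d}}$, and take a coloring of $K_{nL}$ with no red copy of $H$. Let $A$ and $B$ be the sets given by Lemma~\ref{lem:greedy}, and let $U\subset A$ be the set given by Lemma~\ref{lem:drc}. The second inequality in \eqref{eq:h} yields
\[
|U|\ge e^{\mu-h\ell}-1\ge e^{f(a)}-1=2R(a)-1\ge R(a),
\]
so $U$ contains a blue $K_a$. By the first inequality in \eqref{eq:h}, the number of common blue neighbors of this clique in $B$ is at least
\[
M^{-a/h}|B|\ge M^{1-a/h}\ge M^{f(b)/\mu}\ge e^{f(b)}\ge R(b).
\]
These neighbors contain a blue $K_b$. As $A$ and $B$ are disjoint, the two cliques form a blue $K_{a+b}$. Thus
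\[
R(a+b)\le nL\le 2n^2M(1-p)^{-d}\le4n^2e^\mu(1-p)^{-d},
\]
and the lemma follows by taking logarithms.
\end{proof}

\subsection{Doubling}

For $s>0$, let
\[
\beta_s=s\log(1+d/s)\qquad\text{and}\qquad\gamma_s=d\log(1+s/d).
\]
Note that $\beta_s$ is increasing in $s$, that $\beta_s\le d$, and that $\gamma_s\le s$.

\begin{lemma}\label{lem:double}
For every positive integer $s$,
\[
f(2s)\le\Big(\sqrt{f(s)}+2\sqrt{\beta_s}\Big)^2+\gamma_s+\log(8n^2).
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:join} with $a=b=s$, $p=s/(s+d)$, and $\mu=(\sqrt{f(s)}+2\sqrt{\beta_s})^2$. For this choice, $a\ell=\beta_s$ and $d\log\frac1{1-p}=\gamma_s$. We have
\[
\mu-f(s)=2\sqrt{\beta_s}\Big(\sqrt\mu+\sqrt{f(s)}\Big)\ge2\sqrt{\beta_s\mu}
\qquad\text{and}\qquad
\ell\le\beta_s\le\tfrac12\sqrt{\beta_s\mu}.
\]
The left side of \eqref{eq:cond} is therefore at least $3\beta_s\mu$, so \eqref{eq:cond} holds.
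\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
For $x,y,z\ge0$ we have $(x+\sqrt y)^2+z\le(x+\sqrt{y+z})^2$. Together with Lemma~\ref{lem:double} and induction on $k$, this gives
\[
\sqrt{f(2^k)}\le2\sum_{i<k}\sqrt{\beta_{2^i}}+\Big(\log2+k\log(8n^2)+\sum_{i<k}\gamma_{2^i}\Big)^{1/2}
\]
for all $k\ge0$, where the sums start at $i=0$. Take $k=\ceil{\log_2t}$, and let $S$ be the set of powers of two in $[1,t)$. Since $f(t)\le f(2^k)$, squaring gives
\begin{equation}\label{eq:sum}
f(t)\le8\Big(\sum_{s\in S}\sqrt{\beta_s}\Big)^2+2\sum_{s\in S}\gamma_s+O(\log n\log t).
\end{equation}

Let $u=\min(t,d)$, and list the elements of $S$ that are at most $u$ as $s_0>s_1>\cdots$. Then $s_j\le2^{-j}u$. Using that $\beta$ is increasing and that $\log(1+d/u)\ge\log2$, we obtain
\[
\beta_{s_j}\le2^{-j}u\log(1+2^jd/u)\le2^{-j}u\big(j\log2+\log(1+d/u)\big)\le(j+1)2^{-j}\beta_u.
\]
Hence
\begin{equation}\label{eq:small}
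\sum_j\sqrt{\beta_{s_j}}=O\big(\sqrt{\beta_u}\big)
\qquad\text{and}\qquad
\sum_j\gamma_{s_j}\le\sum_j s_j\le2u.
\end{equation}
If $t\le d$, these are all the elements of $S$. As $\beta_t\le t\log(2d/t)$, we get $f(t)=O(t\log(2d/t)+\log n\log t)$ from \eqref{eq:sum} and \eqref{eq:small}.

If $t>d$, the two sums in \eqref{eq:small} are $O(\sqrt d)$ and $O(d)$. There are $O(\log(2t/d))$ further elements $s\in S$, and each has $\beta_s\le d$ and $\gamma_s\le d\log(2t/d)$. So \eqref{eq:sum} gives $f(t)=O(d\log^2(2t/d)+\log n\log t)$.
\end{proof}

\section{Graphs with a given number of edges}\label{sec:edges}

In this section, we prove Theorem~\ref{thm:edges}. Fix $2\le t\le\sqrt m$ and an ordered graph $H$ as in the theorem. Then $H$ has $n\le2m$ vertices and is $d$-degenerate for $d=\ceil{\sqrt{2m}}$. Since $m\ge4$, we have $t\le\sqrt m\le d\le2\sqrt m$. In contrast to the previous section, we use the same density at every step. Let
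\[
p=\frac t{t+d},\qquad \ell=\log(1/p)=\log(1+d/t),\qquad w=\ell+t.
\]
Note that $\ell\ge\log2$. We first record the crude bounds that we need.

\begin{lemma}\label{lem:crude}
There is an absolute constant $C\ge1$ such that
\begin{enumerate}
\item[(i)] $f(a)+\ell\le C(a\ell+w)$ for all $1\le a\le t$, and
\item[(ii)] $d\log\frac1{1-p}+\log(8n^2)\le Cw$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t\le m^{1/4}$, then $\ell\ge\frac14\log m$, so $\log n=O(\ell)$. If $t>m^{1/4}$, then $\log^2m=O(t)$. In either case,
\[
\log n=O(w)\qquad\text{and}\qquad\log n\log a=O(a\ell+w)\quad\text{for }1\le a\le t.
\]
As $d\log\frac1{1-p}=d\log(1+t/d)\le t$, this proves (ii). Part (i) is clear for $a=1$. For $2\le a\le t$, it follows from the first case of Theorem~\ref{thm:deg}, because
\[
a\log(2d/a)=a\log(2d/t)+a\log(t/a)\le2a\ell+t.\qedhere
\]
\end{proof}

The next lemma replaces the constant in front of the main term in (i) by $1$.

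\begin{lemma}\label{lem:sharp}
Let $C$ be as in Lemma~\ref{lem:crude}, and let $D=37C^3$. For all $1\le s\le t$,
\[
f(s)\le s\ell+D\sqrt{s\ell w}+Dw.
\]
\end{lemma}

\begin{proof}
Write $\Phi(s)$ for the right side. We use induction on $s$. If $s\ell\le36C^2w$, then Lemma~\ref{lem:crude}(i) gives $f(s)\le Dw\le\Phi(s)$. This covers $s=1$.

Now assume $s\ell>36C^2w$, and let $Q=\sqrt{s\ell w}$. Then
\begin{equation}\label{eq:Q}
\ell\le w\le Q\le\frac{s\ell}{6C}.
\end{equation}
Let $a=\ceil{Q/\ell}$ and $b=s-a$. By \eqref{eq:Q}, we have $Q\le a\ell\le2Q$ and $1\le a\le s/3$. In particular $1\le b<s$, so $f(b)\le\Phi(b)$ by induction. We apply Lemma~\ref{lem:join} with
\[
\mu=\Phi(b)+a\ell+12Cw.
\]

To check \eqref{eq:cond}, let $X=f(a)+\ell$. Note that $\mu\ge b\ell+a\ell=s\ell$. By Lemma~\ref{lem:crude}(i) and \eqref{eq:Q},
\[
X\le C(2Q+w)\le3CQ\le\frac{s\ell}2\le\frac\mu2,
\qquad\text{and so}\qquad
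a\ell X\le6CQ^2=6Cs\ell w\le6Cw\mu.
\]
It follows that
\[
(\mu-X)(\mu-f(b))\ge(\mu-X)(a\ell+12Cw)\ge a\ell\mu-a\ell X+6Cw\mu\ge a\ell\mu,
\]
which is \eqref{eq:cond}. Lemma~\ref{lem:join} and Lemma~\ref{lem:crude}(ii) now give
\[
f(s)\le\mu+Cw=s\ell+D\sqrt{b\ell w}+Dw+13Cw.
\]
Finally,
\[
\sqrt{s\ell w}-\sqrt{b\ell w}=Q\Big(1-\sqrt{1-a/s}\Big)\ge\frac{Qa}{2s}\ge\frac{Q^2}{2s\ell}=\frac w2.
\]
Since $D/2\ge13C$, we conclude that $f(s)\le\Phi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Take $s=t$ in Lemma~\ref{lem:sharp}. Since $w=\ell+t$ and $\ell\ge\log2$, we get
\[
\log r_<(H,K_t)\le f(t)\le t\ell+O\big(\ell\sqrt t+t\sqrt\ell\big).
\]
We have $\ell\le\log(3\sqrt m/t)\le\lambda+\frac12$ and $\lambda\ge\log2$. Hence $\ell$ may be replaced by $\lambda$ at the cost of a larger implied constant.
\end{proof}

\section{Unordered graphs}\label{sec:mixed}

To pass from cliques to arbitrary unordered graphs, we use the following embedding theorem of Dragani\'c and Sudakov.

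\begin{theorem}[{\cite[Theorem 1.6]{DS}}]\label{thm:ds}
Let $k,\Delta\ge1$ be integers. If a graph on $N$ vertices has at least $2k^{2\Delta}N^{2\Delta}$ cliques of order $4\Delta$, then it contains every graph with at most $k$ vertices and maximum degree at most $\Delta$.
\end{theorem}

The proof of the next lemma follows their proof of \cite[Theorem 1.4]{DS}.

\begin{lemma}\label{lem:reduce}
Let $H$ be an ordered graph with at least one edge, and let $F$ be an unordered graph with $m\ge1$ edges and no isolated vertices. With $\Delta=\floor{\sqrt m}$, we have
\[
r_<(H,F)\le4m\cdot r_<(H,K_{5\Delta})^3.
\]
\end{lemma}

\begin{proof}
Let $k=2m$, $R=r_<(H,K_{5\Delta})$, and $N=2kR^3$. Since $H$ has an edge, $R\ge5\Delta$. Take a coloring of $K_N$ with no red copy of $H$. Every set of $R$ vertices contains a blue $K_{5\Delta}$, so by double counting the number of blue copies of $K_{5\Delta}$ is at least
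\[
\binom N{5\Delta}\Big/\binom R{5\Delta}\ge(N/R)^{5\Delta}.
\]
There are at most $N^\Delta$ blue copies of $K_\Delta$. One of them, with vertex set $W$, therefore lies in at least
\[
\frac{N^{4\Delta}}{R^{5\Delta}}=N^{2\Delta}\,\frac{(2kR^3)^{2\Delta}}{R^{5\Delta}}\ge2k^{2\Delta}N^{2\Delta}
\]
blue copies of $K_{5\Delta}$. The common blue neighborhood of $W$ has at most $N$ vertices and at least this many blue copies of $K_{4\Delta}$. By Theorem~\ref{thm:ds}, it contains a blue copy of every graph with at most $k$ vertices and maximum degree at most $\Delta$.

Repeatedly delete from $F$ a vertex whose current degree exceeds $\Delta$. As $(\Delta+1)^2>m$, at most $\Delta$ vertices are deleted. Map these vertices injectively to $W$, and embed the rest of $F$ in the common blue neighborhood of $W$. This gives a blue copy of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
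Let $d=\ceil{\sqrt{2m_1}}$ and $t=5\floor{\sqrt{m_2}}$. The graph $H$ is $d$-degenerate and has at most $2m_1$ vertices. We have $t\log(2d/t)=O(\sqrt{dt})$ for $t\le d$, and $d\log^2(2t/d)=O(\sqrt{dt})$ for $t>d$. So Theorem~\ref{thm:deg} gives
\[
\log r_<(H,K_t)=O\Big(\sqrt{dt}+\log(2m_1)\log(5\sqrt{m_2})\Big)=O\big((m_1m_2)^{1/4}\big).
\]
The theorem now follows from Lemma~\ref{lem:reduce}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Two ordered graphs}

The main problem that remains is the diagonal case.

\begin{conjecture}[\cite{BMSW}]\label{conj:main}
Every ordered graph $H$ with $m$ edges and no isolated vertices satisfies $r_<(H,H)\le2^{O(\sqrt m)}$.
\end{conjecture}

Our results restrict the colorings that could violate it. By Theorem~\ref{thm:mixed}, for every constant $c$ there is a constant $c'$ with the following property. If a coloring on at least $2^{c'\sqrt m}$ vertices has no monochromatic copy of $H$, then \emph{both} colors contain cliques of order at least $c\sqrt m$. The difficulty in extending our argument is in Lemma~\ref{lem:drc}, which controls the sizes of common neighborhoods but not their positions in the ordering. For a blue clique, the positions do not matter.

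\subsection{Closing the gap for a fixed clique}

Let $\alpha_t$ be the infimum of all $\alpha$ such that, for all large $m$, every ordered graph $H$ with $m$ edges and no isolated vertices satisfies $r_<(H,K_t)\le m^\alpha$. Corollary~\ref{cor:fixed} and \cite{Bra} give
\[
\frac{t-1}2\le\alpha_t\le\frac t2+O(\sqrt t).
\]
The lower bound is not tight for $t=3$, since ordered matchings give $\alpha_3\ge4/3$ \cite{CFLS}.

\begin{question}
Is $\alpha_t=(t-1)/2$ for all sufficiently large $t$?
\end{question}

\subsection{More than two colors}

Dragani\'c and Sudakov \cite{DS} proved the bound $2^{O(\sqrt m)}$ for unordered graphs with any fixed number of colors, with a constant depending on that number. We do not know whether one of the graphs may still be ordered.

\begin{question}
Let $H$ be an ordered graph with $m$ edges and no isolated vertices, and let $t=\floor{\sqrt m}$. Is there an absolute constant $c$ such that every three-coloring of the edges of an ordered complete graph on at least $2^{c\sqrt m}$ vertices has a copy of $H$ in the first color or a $K_t$ in one of the other two?
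\end{question}

\end{document}
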